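\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]%
\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Wtw}{\mathrm{WL}_{\mathrm{tw}}}
\newcommand{\Wrw}{\mathrm{WL}_{\mathrm{rw}}}
\newcommand{\Wlrw}{\mathrm{WL}_{\mathrm{lrw}}}
\newcommand{\prt}{\operatorname{par}}

\title{Weisfeiler--Leman Dimension and Graph Width:\\ The Price of a Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

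\begin{document}
\maketitle

\begin{abstract}
The {\em Weisfeiler--Leman dimension\/} of a graph $G$ is the least $d$
such that first order logic with counting quantifiers and $d+1$ variables
tells $G$ apart from every non-isomorphic graph. We study how large the
dimension can be when a width parameter of $G$ is at most $k$.

For linear rank-width we find the answer up to an additive constant:
the maximum dimension lies between $k-O(1)$ and $k+7$. The bounds known
before were $k/2-O(1)$ and $2k+2$.

For treewidth and rank-width the known lower bounds were also
$k/2-O(1)$, and both came from the Cai--F\"urer--Immerman construction.
We show that neither is tight. There are graphs of treewidth at most $k$
and dimension at least $3k/4-O(1)$, and graphs of rank-width at most $k$
and dimension at least $3k/2-O(1)$.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

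Let $G$ be a finite graph. By $\mathsf{C}^\ell$ we denote first order
logic with counting quantifiers and $\ell$ variables. We say that
$\mathsf{C}^\ell$ {\em identifies\/} $G$ if every graph satisfying the same
$\mathsf{C}^\ell$-sentences as $G$ is isomorphic to $G$. The
{\em Weisfeiler--Leman dimension\/} of $G$ is the least $d\ge1$ such that
$\mathsf{C}^{d+1}$ identifies $G$. Equivalently, it is the least $d$ for
which the $d$-dimensional Weisfeiler--Leman algorithm distinguishes $G$
from all non-isomorphic graphs~\cite{CFI}.

If a graph can be taken apart along simple cuts, its dimension is small.
Our question is how many variables a cut really costs. Let $\Wtw(k)$,
$\Wrw(k)$, and $\Wlrw(k)$ denote the maximum dimension of a graph whose
treewidth, rank-width, or linear rank-width, respectively, is at most $k$.
Kiefer and Neuen \cite{KN} proved that
\begin{equation}\label{eq:oldtw}
k/2-O(1)\le\Wtw(k)\le k.
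\end{equation}
Grohe and Neuen \cite{GN} proved that $\Wrw(k)\le3k+4$, noted a linear
lower bound, and posed the problem of closing or narrowing the gap.
The best estimates in the literature are due to Kalampakas \cite{Kal},
who leaves the optimal values open. For $k\ge4$ they read
\begin{equation}\label{eq:oldrw}
\lfloor k/2\rfloor\le\Wrw(k)\le3k+1,\qquad
\lfloor k/2\rfloor-1\le\Wlrw(k)\le2k+2.
\end{equation}

We settle the problem for linear rank-width up to an additive constant.
Both of the known bounds turn out to be off by a factor of two:
\begin{equation}\label{eq:lrw}
k-O(1)\le\Wlrw(k)\le k+7.
\end{equation}

All three lower bounds in (\ref{eq:oldtw}) and (\ref{eq:oldrw}) use the
graphs of Cai, F\"urer, and Immerman \cite{CFI}. In these graphs a parity
bit crosses a cut on a pair of vertices. The pair adds 2 to the width,
while one variable is enough to fix it, and this accounts for the factor
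$1/2$. The construction behind (\ref{eq:lrw}) passes this barrier for the
other two parameters as well. We obtain
\begin{equation}\label{eq:twrw}
\Wtw(k)\ge\frac34\,k-O(1),\qquad \Wrw(k)\ge\frac32\,k-O(1).
\end{equation}
The first bound holds even for pathwidth. Together, (\ref{eq:lrw}) and
(\ref{eq:twrw}) show that a branching rank decomposition is more expensive
than a linear one of the same width. We stress that for treewidth and
rank-width we narrow the gaps but do not close them. Also, the additive
constants in our lower bounds are large, so these bounds are of interest
only for large~$k$.

Our lower bounds take a cue from the method of Pikhurko and Verbitsky \cite{PV} for
saving quantifiers in the description of a finite structure (see also
\cite{PVV}). They call a set $X$ a {\em base\/} if any two outside elements
that look alike from $X$ can be transposed by an automorphism. Spoiler,
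the distinguishing player in a pebble game, takes control of a base and
then works with the classes into which it partitions the structure.
In each small class he pebbles all elements but one, as the last one is
forced. Both steps have loose analogues here.

For the upper bound we use a base of a cut. This is a set of at most $k$
vertices on one side such that two vertices on the other side that look
alike from it look alike from the entire first side. The strategies in
\cite{GN,Kal} keep such a set on each side, which costs $2k$ pebbles.
With only one of them, the far side of the cut need not be definable.
We show that it nevertheless falls into parts each of which is definable
from the base and two more vertices.

For the lower bounds we build graphs in which pebbling all but one
vertices of a class cannot be improved upon. A parity bit crosses a cut as
the {\em sign of a permutation\/} of a class of size $m$, and any $m-2$
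pebbles, wherever they lie, leave some transposition of this class
available. We achieve this for $m=3$ and $m=4$. A class of size 3 then
costs two pebbles and adds 2 to the rank of a cut. A class of size 4 costs
three pebbles and adds 4 to the size of a separator.

\paragraph{Related work.}
The dimension of graphs of bounded treewidth was first bounded by Grohe
and Mari\~no \cite{GM}. For rank-width, the bound $3k+3$ of Levet, Rombach,
and Sieger \cite{LRS} came between \cite{GN} and \cite{Kal}. From \cite{GN}
we borrow the use of row bases of a cut, the notion of a flip, and the
matching of connected components by counting. Modules of colored graphs
and the associated closure appear in the work of Douglas \cite{Dou} and
Schweitzer \cite{Sch}. For ordinary modules, generation by two vertices is
a classical device, used for definability by Gru{\ss}ien \cite{Gru}.

Our gadgets are made of the even-weight vectors of \cite{CFI}, joined
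directly as in \cite{Fur}. Duplicator's strategy follows the usual plan of
moving a twist away from the pebbles \cite{CFI,DR}. Non-abelian variants
of the construction of \cite{CFI} were used by Neuen and Schweitzer
\cite{NS} to produce benchmarks for isomorphism solvers.

\paragraph{Organization of the paper.}
Section \ref{s:back} fixes the terminology and states the facts about the
pebble game that we need. Section \ref{s:mod} studies the modules
determined by a set of vertices. The upper bound in (\ref{eq:lrw}) is
proved in Section \ref{s:upper}. Section \ref{s:lower}, which does not
depend on the two sections before it, contains all the lower bounds.
Some remaining questions are collected in Section~\ref{s:open}.

\section{Background}\label{s:back}

\subsection{Notation}

Graphs are finite, simple, and undirected. They are uncolored unless we
say otherwise. Isomorphisms of colored graphs preserve colors. The
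subgraph of $G$ induced on $K\subseteq V(G)$ is denoted by $G[K]$.
A vertex $z$ {\em splits\/} a set $A$ if $z\notin A$ and $z$ has both a
neighbor and a non-neighbor in $A$. We write $[q]=\{1,\ldots,q\}$ and
denote the two-element field by~$\F$.

\subsection{Basic definitions}

The {\em cut-rank\/} $\rho(S)$ of a set $S\subseteq V(G)$ is the rank over
$\F$ of the submatrix of the adjacency matrix with rows in $S$ and columns
in $V(G)\setminus S$. Note that
\begin{equation}\label{eq:subadd}
\rho(S_1\cup S_2)\le\rho(S_1)+\rho(S_2).
\end{equation}
The {\em linear rank-width\/} of $G$ is at most $k$ if $V(G)$ has an
ordering in which all initial segments have cut-rank at most $k$. The
{\em rank-width\/} of $G$ is at most $k$ if there is a tree of maximum
degree at most 3 with leaf set $V(G)$ such that the leaves on either side
of any edge form a set of cut-rank at most $k$ \cite{OS}.

The {\em pathwidth\/} of $G$ is at most $k$ if there is a sequence of sets,
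called bags, each with at most $k+1$ vertices, such that every edge lies
in a bag and the bags containing any given vertex form a nonempty
interval. About treewidth we need to know only that it does not exceed
pathwidth.

Formulas of $\mathsf{C}^\ell$ are built from adjacency, equality, and
colors (if any) by Boolean connectives and the quantifiers
$\exists^{\ge t}$. They use at most $\ell$ variables, which may be
requantified. For tuples $\bar p$ and $\bar p'$ of the same length, at most
$\ell$, we write $(G,\bar p)\simeq_\ell(H,\bar p')$ if $\bar p$ satisfies in
$G$ the same $\mathsf{C}^\ell$-formulas as $\bar p'$ does in $H$. This
relation is preserved when corresponding entries are deleted or permuted.
For empty tuples we write $G\simeq_\ell H$.

\subsection{The bijective pebble game}

In the $\ell$-pebble game on $G$ and $H$, each round starts with Spoiler
picking up one of $\ell$ pairs of pebbles. Duplicator then names a bijection
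$h:V(G)\to V(H)$, and Spoiler puts the pair on $u$ and $h(u)$ for a vertex
$u$ of his choice. Duplicator has to ensure that the pebbles always define
a partial isomorphism. Hella showed that this game characterizes
$\simeq_\ell$. We use his result in the following form.

\begin{lemma}[\cite{Hel}]\label{lem:game}
Let $G$ and $H$ be graphs, possibly colored.
\begin{enumerate}
\item
If $(G,\bar p)\simeq_\ell(H,\bar p')$ and $\bar p$ has fewer than $\ell$
entries, then there is a bijection $h:V(G)\to V(H)$ such that
$(G,\bar p\,u)\simeq_\ell(H,\bar p'\,h(u))$ for all $u\in V(G)$.
\item
Let $\calF$ be a nonempty family of partial isomorphisms from $G$ to $H$
that is closed under restriction. Suppose that for every $\phi\in\calF$
with $|\phi|<\ell$ there is a bijection $h:V(G)\to V(H)$ such that
$\phi\cup\{(u,h(u))\}\in\calF$ for all $u\in V(G)$. Then $G\simeq_\ell H$.
\end{enumerate}
\end{lemma}

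\section{Exploring the modules of a graph}\label{s:mod}

\subsection{Classes, modules, and cells}

Fix a graph $G$ with vertex set $V$ and a set $X\subseteq V$. A partition
of $V$ is {\em equitable\/} if any two vertices in the same class have
equally many neighbors in each class.

\begin{definition}
Let $\calC(X)$ be the coarsest equitable partition of $V$ in which every
vertex of $X$ forms a class by itself. We write $u\equiv_Xw$, and call $u$
and $w$ {\em equivalent}, if they lie in the same class of $\calC(X)$.
\end{definition}

Thus $\calC(X)$ is the result of color refinement after the vertices of $X$
have been given individual colors. If $X\subseteq Y$, then $\calC(Y)$
refines $\calC(X)$. Equivalent vertices have the same neighbors in~$X$.

\begin{definition}
An {\em $X$-module}, or just a {\em module}, is a nonempty set
$K\subseteq V\setminus X$ such that any two equivalent vertices of $K$ have
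the same neighbors outside $K$. The {\em cells\/} of $K$ are the nonempty
sets $K\cap C$ with $C\in\calC(X)$. A module is {\em decomposable\/} if it
is a union of two disjoint modules.
\end{definition}

The set $V\setminus X$, if nonempty, is a module, and so is any nonempty
intersection of modules. Hence for equivalent $u,w\notin X$ there is a
least module containing $u$ and $w$. We denote it by $M_X(u,w)$. Note that
$M_X(u,u)=\{u\}$.

Two distinct cells of $K$ are {\em linked\/} if there is both an edge and a
non-edge between them. This relation defines the {\em cell graph\/} of $K$.
We call $K$ {\em cell-connected\/} if its cell graph is connected.

\begin{lemma}\label{lem:basic}
Let $K$ be a module.
\begin{enumerate}
\item
The cells of $K$ form an equitable partition of $G[K]$. If cells $A$ and
$B$ are linked, then every vertex of $B$ splits $A$.
\item
If $K$ is indecomposable, or if $K=M_X(u,w)$, then $K$ is cell-connected.
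\item
If $K$ is cell-connected and a module $L$ contains a cell of $K$, then
$K\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Equivalent vertices of $K$ have equally many neighbors in a class $C$
and the same neighbors in $C\setminus K$. So they have equally many
neighbors in $C\cap K$. In particular, if one vertex of $B$ is adjacent to
all of $A$, or to none of $A$, then so is every vertex of~$B$.

2. Let $K_1$ be the union of the cells in some, at least one, of the
components of the cell graph. No vertex outside $K_1$ splits any of these
cells, so $K_1$ is a module. Both statements follow; for the second one,
recall that $u$ and $w$ lie in the same cell.

3. Let $A\subseteq L$ be a cell of $K$ and let $B$ be a cell linked to it.
Every vertex of $B$ splits $A$, which consists of equivalent vertices of
$L$. Therefore $B\subseteq L$. It remains to use the connectivity of the
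cell graph.
\end{proof}

The next lemma describes what happens when $X$ is enlarged.

\begin{lemma}\label{lem:enlarge}
Let $K$ be an $X$-module and $X\subseteq Y\subseteq V$.
\begin{enumerate}
\item
The set $K\setminus Y$ is empty or is a $Y$-module.
\item
If $K\cap Y=\emptyset$, then $\equiv_X$ and $\equiv_Y$ coincide on $K$.
Consequently, a subset of $K$ is an $X$-module iff it is a $Y$-module, and
it has the same cells in both senses.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u,w\in K\setminus Y$ and $u\equiv_Yw$, then $u$ and $w$ have the same
neighbors in $Y$. Since also $u\equiv_Xw$, they have the same neighbors
outside $K$. This proves Item~1.

For Item 2, partition $V$ into the cells of the $X$-module $K$ and the
singletons outside $K$. By the definition of a module and Item 1 of Lemma
\ref{lem:basic}, this partition is equitable. The vertices of $Y$ are
singletons in it, so it refines $\calC(Y)$, which in turn refines
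$\calC(X)$.
\end{proof}

\subsection{Indecomposable modules}

Two sets {\em overlap\/} if they intersect and neither contains the other.

\begin{lemma}\label{lem:overlap}
If cell-connected modules $K$ and $L$ overlap, then $K\setminus L$ is a
module and $K\cup L$ is a cell-connected module.
\end{lemma}

\begin{proof}
Let $u,w\in K\setminus L$ be equivalent and let $z\in K\cap L$. By Item 3 of
Lemma \ref{lem:basic}, the cell of $L$ containing $z$ is not included in
$K$. Choose $z^*\in L\setminus K$ in this cell. Writing $E$ for adjacency,
we have
\[
E(u,z)\iff E(u,z^*)\iff E(w,z^*)\iff E(w,z).
\]
Here the outer equivalences hold because $L$ is a module and the middle
one because $K$ is. Thus $K\setminus L$ is a module.

We now show that every cell of $K$ meets $L$. At least one does. Suppose
that a cell $A$ of $K$ contains a vertex $z\in L$ and that $B$ is linked to
$A$. Then $z$ splits $B$, so $B$ is not included in the module
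$K\setminus L$. Hence $B$ meets $L$, and the assertion follows by
connectivity. By symmetry, every cell of $L$ meets $K$.

Therefore every class $C\in\calC(X)$ that meets $K\cup L$ meets $K\cap L$.
A vertex outside $K\cup L$ splits neither $C\cap K$ nor $C\cap L$. As these
sets intersect, it does not split their union. So $K\cup L$ is a module.
Each of its cells contains exactly one cell of $K$, and linked cells stay
linked when they are enlarged. Hence $K\cup L$ is cell-connected.
\end{proof}

\begin{lemma}\label{lem:two}
Let $K$ be an indecomposable module and $u\in K$. Then $K=M_X(u,w)$ for
some $w\in K$ equivalent to $u$.
\end{lemma}

\begin{proof}
We may assume that $K\ne\{u\}$. Let $L$ be an inclusion-maximal
cell-connected module with $u\in L\subsetneq K$; it exists because $\{u\}$
is such a module. By Items 2 and 3 of Lemma \ref{lem:basic}, the cell of
$K$ containing $u$ has a vertex $w\notin L$. The module $N=M_X(u,w)$ is
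cell-connected and is included in~$K$.

Suppose that $N\ne K$. By the maximality of $L$, the modules $N$ and $L$
overlap. By Lemma \ref{lem:overlap}, $N\cup L$ is a cell-connected module,
and maximality gives $N\cup L=K$. By the same lemma, $N\setminus L$ is a
module. Thus $K$ is the union of the disjoint modules $L$ and
$N\setminus L$, a contradiction.
\end{proof}

\subsection{Decomposable modules}

A {\em flip\/} of a module $K$ is a graph obtained from $G[K]$ by
complementing the adjacency between some pairs of cells and inside some
cells.

\begin{lemma}\label{lem:flip}
The vertex set of any connected component of a flip of a module $K$ is a
module. If $K$ is decomposable, then it has a disconnected flip.
\end{lemma}

\begin{proof}
Let $u$ and $w$ be equivalent vertices in a component $L$ of a flip, and let
$z\in K\setminus L$. The pairs $uz$ and $wz$ are non-edges of the flip, and
either both or neither of them has been complemented. So in $G$ they are
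both edges or both non-edges. For $z\notin K$ the same is true because $K$
is a module. Hence $L$ is a module.

Now let $K$ be the union of disjoint modules $K_1$ and $K_2$. Take cells
$A$ and $B$ of $K$, possibly equal, and put $A_i=A\cap K_i$ and
$B_i=B\cap K_i$. No vertex of $A_1$ splits $B_2$ and no vertex of $B_2$
splits $A_1$. Therefore the graph between $A_1$ and $B_2$ is complete or
empty. The same holds for $A_2$ and $B_1$.

Suppose that all four sets are nonempty and that these two graphs are of
different kinds, say, the former is complete and the latter is empty. Then
$A\ne B$. All vertices of $A$ have the same number $d$ of neighbors in $B$.
A vertex of $A_1$ shows that $d\ge|B_2|$, and a vertex of $A_2$ shows that
$d\le|B_2|$. So there are no edges between $A_1$ and $B_1$. It follows that
the vertices of $B_1$ have no neighbors in $A$, while those of $B_2$ have
some. This contradicts Item 1 of Lemma \ref{lem:basic}.

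Thus, for each pair of cells, complementation if necessary removes all
their edges between $K_1$ and $K_2$. This gives a disconnected flip.
\end{proof}

\section{Identifying graphs of bounded linear rank-width}\label{s:upper}

\begin{theorem}\label{thm:upper}
Every graph of linear rank-width at most $k$ is identified by
$\mathsf{C}^{k+8}$. In other words, $\Wlrw(k)\le k+7$.
\end{theorem}

The proof occupies the rest of this section. Set $\ell=k+8$. Let
$v_1,\ldots,v_n$ be an ordering of $V=V(G)$ whose initial segments have
cut-rank at most $k$, and let $H$ be any graph with $G\simeq_\ell H$. In
particular, $H$ has $n$ vertices. We have to show that $G$ and $H$ are
isomorphic.

\subsection{Bases of the cuts}

Put $W_i=\{v_{i+1},\ldots,v_n\}$. We choose sets
$X_i\subseteq V\setminus W_i$ for $0\le i\le n$ so that the rows indexed by
$X_i$ form a basis of the row space of the $(V\setminus W_i)\times W_i$
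adjacency submatrix. Start with $X_0=\emptyset$. Given $X_i$, the rows
indexed by $X_i\cup\{v_{i+1}\}$ span the row space of the next submatrix,
and we select $X_{i+1}$ among them. Thus
\begin{equation}\label{eq:bases}
|X_i|\le k\qquad\mbox{and}\qquad X_{i+1}\subseteq X_i\cup\{v_{i+1}\}.
\end{equation}
Two vertices of $W_i$ with the same neighbors in $X_i$ have the same
neighbors in all of $V\setminus W_i$. Therefore {\em $W_i$ is an
$X_i$-module\/} for every $i<n$.

\subsection{Some useful formulas}

Let $\bar p$ be a tuple of vertices of $G$. A set of vertices, or a binary
relation, is {\em $\bar p$-definable\/} if it is defined in $G$ by a counting
formula that uses the entries of $\bar p$ as parameters and at most three
other variables. The formula may depend on $G$.

The {\em descendants\/} of a module $K$ are defined recursively: $K$ is a
descendant, and so is the vertex set of any component of a flip of a
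descendant. By Lemma \ref{lem:flip}, all descendants are modules.

\begin{lemma}\label{lem:def}
Suppose that all vertices of $X$ occur in $\bar p$.
\begin{enumerate}
\item
The classes of $\calC(X)$ and the relation $\equiv_X$ are
$\bar p$-definable.
\item
If equivalent vertices $u,w\notin X$ occur in $\bar p$, then $M_X(u,w)$ is
$\bar p$-definable.
\item
If $L$ is a descendant of a $\bar p$-definable $X$-module $K$ and $u\in L$,
then $L$ is $\bar p\,u$-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The classes produced by color refinement are definable from the initial
colors with two variables \cite{IL}. The relation $\equiv_X$ is defined by a
disjunction over the classes.

2. We obtain $M_X(u,w)$ from $\{u,w\}$ by repeatedly adding the vertices
that split a pair of equivalent vertices already present. Accordingly, let
$\mu_0(z)$ be $z=u\vee z=w$, and let $\mu_{j+1}(z)$ be
\[
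\mu_j(z)\vee\exists x\exists y\,\bigl(\mu_j(x)\wedge\mu_j(y)\wedge
x\equiv_Xy\wedge E(x,z)\wedge\neg E(y,z)\bigr).
\]
Here $\mu_j(x)$ and $\mu_j(y)$ are obtained from $\mu_j(z)$ by permuting the
three variable names. The formula $\mu_n$ defines $M_X(u,w)$.

3. It suffices to show that $L$ is a class of a $\bar p$-definable
equivalence relation on $K$. For $L=K$ this is clear. Suppose that $L$ is a
class of such a relation $\theta$, and consider a flip of $L$. Complement
the adjacency of $G$ between and inside the corresponding classes of
$\calC(X)$. The resulting relation $E^*$ is $\bar p$-definable. The
components of the flip are classes of the reflexive and transitive closure
of $E^*\cap\theta$ on $K$. This closure is $\bar p$-definable, since three
variables suffice to express the existence of a path of length at
most~$n$.
\end{proof}

A {\em position\/} is a pair $(\bar p,\bar p')$ of tuples of length at most
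$k+5$ such that $(G,\bar p)\simeq_\ell(H,\bar p')$. In a position, every
$\bar p$-definable set $S$ has a {\em counterpart\/} $S'\subseteq V(H)$,
defined by the same formula with parameters $\bar p'$. Since
$(k+5)+3=\ell$, the assertion that two such formulas define the same set
belongs to $\mathsf{C}^\ell$. So $S'$ does not depend on the choice of the
formula. In particular, $S'$ does not change when we extend the position,
or when we delete entries without which $S$ is still definable. Taking
counterparts commutes with Boolean operations and preserves cardinalities.

\begin{definition}
Let $(\bar p,\bar p')$ be a position with all vertices of $Y$ occurring in
$\bar p$. A $\bar p$-definable $Y$-module $K$ is {\em matched\/} in this
position if there is an isomorphism from $G[K]$ to $H[K']$ that takes every
cell $A$ of $K$ onto~$A'$.
\end{definition}

\subsection{Spoiler's strategy}

Informally, Spoiler keeps track of an unmatched module inside $W_i$. He
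passes to its descendants until he reaches an indecomposable one. There he
needs only the base $X_i$ and two more pebbles, so he frees all other
pebbles and advances to the next cut. We present this as an induction.

\begin{proposition}\label{prop:main}
Let $0\le i\le n$ and $X_i\subseteq Y\subseteq V\setminus W_i$. Let
$(\bar p,\bar p')$ be a position of length at most $k+3$ with all vertices of
$Y$ occurring in $\bar p$. Then every $\bar p$-definable $Y$-module
$K\subseteq W_i$ is matched in this position.
\end{proposition}

\begin{proof}
We use downward induction on $i$. For $i=n$ there are no such modules. Let
$i<n$ and assume that the proposition holds for $i+1$.

\begin{claim}\label{cl:desc}
Let $L$ be a descendant of $K$ and $u\in L$. Then $L$ is matched in every
position of the form $(\bar p\,u,\bar p'u')$.
\end{claim}

\begin{subproof}
The set $L$ is $\bar p\,u$-definable by Item 3 of Lemma \ref{lem:def}.
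We proceed by induction on $|L|$.

\smallskip
{\it Case 1: $L$ is indecomposable.}
By Lemma \ref{lem:two}, $L=M_Y(u,w)$ for some $w$. Using Item 1 of Lemma
\ref{lem:game}, extend the position to $(\bar p\,uw,\bar p'u'w')$, which has
length at most $k+5$. Item 2 of Lemma \ref{lem:enlarge}, applied to the
$X_i$-module $W_i$, shows that $L=M_{X_i}(u,w)$ and that $L$ has the same
cells with respect to $Y$ and $X_i$. By Lemma \ref{lem:def}, the set $L$ and
its cells are definable from $X_i$, $u$, and $w$ alone.

Delete all other entries from the position and then extend it by
$v=v_{i+1}$ and a suitable $v'$. The counterparts of $L$ and of its cells
are unchanged, and the new position has length at most $k+3$. Put
$Y^*=X_i\cup\{v\}$. By (\ref{eq:bases}),
$X_{i+1}\subseteq Y^*\subseteq V\setminus W_{i+1}$. The set $L\setminus\{v\}$
is definable in the new position, is included in $W_{i+1}$, and by Item 1 of
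Lemma \ref{lem:enlarge} is empty or is a $Y^*$-module. The proposition for
$i+1$ gives an isomorphism $f$ from $G[L\setminus\{v\}]$ to
$H[L'\setminus\{v'\}]$ that takes each cell with respect to $Y^*$ onto its
counterpart. (If $L=\{v\}$, then $f$ is the empty map.)

For each original cell $A$ of $L$, the set $A\setminus\{v\}$ is a union of
these finer cells, so $f$ takes it onto $A'\setminus\{v'\}$. For the same
reason, $f$ takes the neighbors of $v$ in $L$ onto the neighbors of $v'$ in
$L'$. Finally, $v\in A$ iff $v'\in A'$. Therefore $f$, extended by
$v\mapsto v'$ if $v\in L$, shows that $L$ is matched.

\smallskip
{\it Case 2: $L$ is decomposable.}
By Lemma \ref{lem:flip}, $L$ has a disconnected flip $F$. Let $F'$ be
obtained from $H[L']$ by making the same complementations on the
counterparts of the cells. We regard $F$ and $F'$ as colored graphs, with
one color for each cell $A$ and its counterpart $A'$. It is enough to show
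that they are isomorphic.

Let $h$ be the bijection given by Item 1 of Lemma \ref{lem:game} for the
position $(\bar p\,u,\bar p'u')$. It takes $L$ onto $L'$. For $y\in L$, let
$L_y$ be the vertex set of the component of $F$ containing $y$. In the
position $(\bar p\,uy,\bar p'u'h(y))$, of length at most $k+5$, this set is
defined by reachability from $y$ in $F$. Its counterpart is therefore the
vertex set of the component of $F'$ containing $h(y)$. Being a descendant
of $K$, the set $L_y$ is also $\bar p\,y$-definable, so we may delete $u$ and
$u'$. As $|L_y|<|L|$, the induction hypothesis says that $L_y$ is matched.

Hence, for every $y\in L$, the component of $y$ in $F$ and the component of
$h(y)$ in $F'$ are isomorphic as colored graphs. Since $h$ is a bijection,
the components of any given isomorphism type cover equally many vertices
in $F$ and in $F'$. So $F$ and $F'$ have equally many components of each
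type and are isomorphic.
\end{subproof}

To finish, choose $u\in K$, extend $(\bar p,\bar p')$ by $u$ and a suitable
$u'$, and apply Claim \ref{cl:desc} to $L=K$.
\end{proof}

Apply Proposition \ref{prop:main} with $i=0$, $Y=\emptyset$, the empty
position, and $K=V$. Since $V'=V(H)$, we obtain an isomorphism from $G$ to
$H$. This completes the proof of Theorem \ref{thm:upper}.

\section{Constructing graphs that need many variables}\label{s:lower}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ such that, for all $k$,
\[
\Wlrw(k)\ge k-c,\qquad \Wrw(k)\ge\frac32\,k-c,\qquad
\Wtw(k)\ge\frac34\,k-c.
\]
The last bound is attained by graphs of pathwidth at most $k$.
\end{theorem}

We fix $m\in\{3,4\}$ and $q\ge3$ and construct two non-isomorphic graphs
that cannot be distinguished with $(m-1)(q-1)$ variables. Their widths are
estimated in Section~\ref{ss:width}.

\subsection{The construction}

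A {\em frame\/} is a graph $B$ on the set of pairs $(i,j)$ of distinct
elements of $[q]$ with the following edges. For each $i$, the vertices
$(i,j)$, $j\ne i$, are joined in some order into a path $P_i$. In addition,
each $(i,j)$ is joined to $(j,i)$ by an edge called a {\em rung}. The
maximum degree of $B$ is at most 3. Until Section \ref{ss:width} the frame
is arbitrary.

For each edge $e$ of $B$, take an $m$-element set $D_e$, called a
{\em block}. The blocks are pairwise disjoint. Their union is denoted by $D$
and their elements are called {\em points}. For $v\in V(B)$, let $N_v$ be the
union of the blocks $D_e$ over the edges $e$ incident to $v$. For
$x\in N_v$, let
\[
U_{v,x}=\Bigl\{\,t:N_v\to\F\ \Bigm|\ t(x)=0,\ \sum_{y\in N_v}t(y)=0\,\Bigr\}.
\]
An {\em orientation\/} $T$ consists of a tournament $T_v$ on $N_v$ for each
$v\in V(B)$. We view $T_v$ as an $\F$-valued function on ordered pairs of
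distinct points, with $T_v(x,y)+T_v(y,x)=1$.

\begin{definition}
The vertices of the colored graph $G(T)$ are the points and all quadruples
$(v,x,t,\sigma)$ with $v\in V(B)$, $x\in N_v$, $t\in U_{v,x}$, and
$\sigma\in\{+,-\}$. There are three kinds of edges.
\begin{description}
\item[E1]
$(v,x,t,+)$ is adjacent to $(v,x,t,-)$.
\item[E2]
$(v,x,t,\sigma)$ is adjacent to all points in the block of $x$ other
than~$x$.
\item[E3]
For $x\ne y$, the vertex $(v,x,t,+)$ is adjacent to $(v,y,s,-)$ iff
\[
t(y)+s(x)+T_v(x,y)=1.
\]
\end{description}
Each block is a color class. For each $v$ and $\sigma$, the quadruples with
these first and last entries form a color class.
\end{definition}

The vertex set and the colors do not depend on $T$. We say that
$(v,x,t,\sigma)$, as well as the point $x$ itself, {\em lies over\/} $x$. The
set of quadruples with first entry $v$ is denoted by $Q_v$. As
$|N_v|\le3m$, we have
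\begin{equation}\label{eq:cm}
|Q_v|\le c_m,\qquad\mbox{where } c_m=3m\cdot2^{3m-1}.
\end{equation}

\subsection{Transformations and parity}

Let $\pi$ be a permutation of $D$ preserving each block, and let
$f_{v,x}\in U_{v,x}$ for all $v$ and all $x\in N_v$. The {\em transformation\/}
$(\pi,f)$ is the permutation of the vertex set given by
\[
x\mapsto\pi x,\qquad
(v,x,t,\sigma)\mapsto\bigl(v,\pi x,(t+f_{v,x})\circ\pi^{-1},\sigma\bigr).
\]
It preserves the colors and the edges E1 and E2. Substitution into E3 shows
that it is an isomorphism from $G(T)$ to $G(T')$, where the orientation $T'$
is defined by
\begin{equation}\label{eq:trans}
T'_v(\pi x,\pi y)=T_v(x,y)+f_{v,x}(y)+f_{v,y}(x).
\end{equation}

Fix a linear order on $D$ and define, in $\F$,
\[
\prt_v(T)=\sum_{x,y\in N_v,\ x<y}T_v(x,y),\qquad
\prt(T)=\sum_{v\in V(B)}\prt_v(T).
\]
Sum (\ref{eq:trans}) over all $x<y$ in $N_v$. The terms involving $f$ add up
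to zero, because each $f_{v,x}$ has even weight. The left hand side differs
from $\prt_v(T')$ by the number of inversions of $\pi$ on $N_v$. Hence
\begin{equation}\label{eq:par}
\prt_v(T')=\prt_v(T)+\sum_{e\ni v}\varepsilon_e,
\end{equation}
where $\varepsilon_e$ is 0 if $\pi$ is an even permutation of $D_e$ and 1
otherwise.

\begin{lemma}\label{lem:noniso}
If $G(T)$ and $G(T')$ are isomorphic, then $\prt(T)=\prt(T')$.
\end{lemma}

\begin{proof}
An isomorphism induces a permutation $\pi$ of $D$ preserving each block.
By E2, it takes the vertices over $x$ to vertices over $\pi x$. The only
edges between quadruples over the same point are those in E1. Therefore
the two vertices $(v,x,0,\pm)$ go to
$(v,\pi x,f_{v,x}\circ\pi^{-1},\pm)$ for a single $f_{v,x}\in U_{v,x}$.
Applying E3 to $(v,x,0,+)$, $(v,y,0,-)$, and their images, we obtain
(\ref{eq:trans}) and hence (\ref{eq:par}). When (\ref{eq:par}) is summed
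over all $v$, each $\varepsilon_e$ occurs twice.
\end{proof}

A {\em slot at $v$\/} is a pair $\lambda=(v,\{x,y\})$ with distinct
$x,y\in N_v$. We write $T+\lambda$ for the orientation obtained from $T$ by
reversing the arc of $T_v$ between $x$ and $y$. This changes $\prt(T)$.

Let $Z$ be a set of vertices, to be thought of as the pebbled ones. We
write $T\approx_ZT'$ if some isomorphism from $G(T)$ to $G(T')$ fixes $Z$
pointwise. This is an equivalence relation. The slot $(v,\{x,y\})$ is
{\em frozen\/} by $Z$ if $Z\cap Q_v$ contains a vertex over $x$ and a vertex
over $y$. A transformation that fixes $(v,x,t,\sigma)$ fixes both of the
vertices $(v,x,t,\pm)$. So, by E3, a transformation fixing $Z$ pointwise
does not change the orientation in any frozen slot.

For a path $R$ in $B$, let $Q(R)$ be the union of the sets $Q_v$ over the
vertices of $R$ and the blocks $D_e$ over the edges of $R$. We call $R$
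{\em light\/} for $Z$ if $|Z\cap Q(R)|\le m-2$.

\begin{lemma}\label{lem:move}
Let $R$ be light for $Z$. If $\lambda$ and $\mu$ are slots at vertices of $R$
and neither is frozen by $Z$, then $T+\lambda\approx_ZT+\mu$ for every
orientation~$T$.
\end{lemma}

\begin{proof}
The main step is to find a transposition that the pebbles do not prevent.

\begin{claim}\label{cl:transp}
For every edge $e=vw$ of $R$ there is a transformation that fixes $Z$
pointwise, changes both $\prt_v$ and $\prt_w$, and leaves the tournaments at
all other vertices of $B$ unchanged.
\end{claim}

\begin{subproof}
Let $Z_e=Z\cap(Q_v\cup D_e\cup Q_w)$, so that $|Z_e|\le m-2\le2$. We choose
distinct $a,b\in D_e$ with two properties:
\begin{itemize}
\item
no vertex of $Z_e$ lies over $a$ or $b$;
\item
if $Z_e$ contains $(u,x,t,\sigma)$ and $(u,x,t^*,\sigma^*)$, then $t+t^*$
takes the same value at $a$ and at $b$.
\end{itemize}
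If $Z_e$ does not contain two distinct quadruples with the same first two
entries, the second property is automatic, and the first can be met since
$|Z_e|\le m-2$. Otherwise $m=4$ and $Z_e$ consists of two such quadruples,
both over one point $x$. Then $D_e\setminus\{x\}$ has at least three points,
and the two-valued function $t+t^*$ agrees on two of them.

Let $\pi$ be the transposition $(ab)$. For each $(u,x,t,\sigma)\in Z_e$ put
$f_{u,x}=t+t\circ\pi$, and let all the other vectors $f_{u,x}$ be zero. By
the second property, this definition is consistent. By the first,
$\pi x=x$, and hence $f_{u,x}\in U_{u,x}$. Since
$(t+f_{u,x})\circ\pi^{-1}=t$, the transformation $(\pi,f)$ fixes $Z_e$
pointwise. It is the identity outside $Q_v\cup D_e\cup Q_w$. Its effect on
the orientation is as claimed by (\ref{eq:trans}) and (\ref{eq:par}).
\end{subproof}

\begin{claim}\label{cl:local}
If orientations $S$ and $S'$ agree in all frozen slots and
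$\prt_v(S)=\prt_v(S')$ for all $v$, then $S\approx_ZS'$.
\end{claim}

\begin{subproof}
We take $\pi$ to be the identity and define $f$ for each $v$ separately.
Call $x\in N_v$ {\em free\/} if no vertex of $Z\cap Q_v$ lies over $x$. Start
with all $f_{v,x}$ equal to zero. Each pair on which $S_v$ and $S'_v$ differ
contains a free point. Write the pair as $\{x,y\}$ with $x$ free and set
$f_{v,x}(y)=1$. Now (\ref{eq:trans}) holds for $S$ and $S'$.

The number of these pairs is even. So the points $x$ for which $f_{v,x}$ has
odd weight are even in number, and they are all free. Divide them into
pairs, and for each such pair $\{x,y\}$ add 1 to both $f_{v,x}(y)$ and
$f_{v,y}(x)$. This preserves (\ref{eq:trans}) and puts every $f_{v,x}$ into
$U_{v,x}$. As $f_{v,x}=0$ unless $x$ is free, the transformation fixes $Z$
pointwise.
\end{subproof}

Apply to $T+\lambda$ the transformations of Claim \ref{cl:transp}, one for
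each edge of $R$ between the vertex of $\lambda$ and the vertex of $\mu$. The
resulting orientation has the same parity as $T+\mu$ at every vertex of $B$.
In the frozen slots it agrees with $T$, and hence with $T+\mu$. The lemma
follows from Claim \ref{cl:local}.
\end{proof}

\begin{remark}\label{rem:five}
The choice of $a$ and $b$ in Claim \ref{cl:transp} is where we need $m\le4$.
For $m=5$, three quadruples over one point give two difference vectors,
and these can tell apart the other four points of the block.
\end{remark}

\subsection{Duplicator's strategy}

Fix an orientation $T$ and a slot $\lambda_0$. Put $G_0=G(T+\lambda_0)$ and
$G_1=G(T)$. By Lemma \ref{lem:noniso}, these graphs are not isomorphic.

\begin{proposition}\label{prop:dupl}
$G_0\simeq_\ell G_1$ for $\ell=(m-1)(q-1)$.
\end{proposition}

\begin{proof}
Let $\calF$ consist of the partial maps $\phi$ with the following property,
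in which $Z$ denotes the range of $\phi$. There are a path $P_i$ that is
light for $Z$, a slot $\lambda$ at a vertex of $P_i$ that is not frozen by
$Z$, and an isomorphism from $G_0$ to $G(T+\lambda)$ extending $\phi$.

If $\lambda$ is not frozen, then $G(T+\lambda)$ and $G_1$ induce the same graph
on $Z$. So all members of $\calF$ are partial isomorphisms from $G_0$ to
$G_1$. The family contains the empty map and is closed under restriction.
It remains to verify the extension condition in Item 2 of Lemma
\ref{lem:game}.

Let $\phi\in\calF$ and $|\phi|<\ell$, and let $Z$, $P_i$, and $\lambda$ be as
above. Vertex-disjoint paths $R$ have disjoint sets $Q(R)$. Since
$|Z|<(m-1)(q-1)$, among any $q-1$ vertex-disjoint paths at least one is
light. In particular, at least two of $P_1,\ldots,P_q$ are light. At a vertex
of a light path at most one slot is frozen, so some slot there is not.

\begin{claim}\label{cl:route}
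If $P_j$ is light and $\mu$ is a non-frozen slot at a vertex of $P_j$, then
$\phi$ extends to an isomorphism from $G_0$ to $G(T+\mu)$.
\end{claim}

\begin{subproof}
It suffices to show that $T+\lambda\approx_ZT+\mu$. For $j=i$ this is Lemma
\ref{lem:move}. For $j\ne i$, there are $q-1$ vertex-disjoint paths from
$P_i$ to $P_j$. One is the rung between $(i,j)$ and $(j,i)$. For each
$r\ne i,j$, another one goes from $(i,r)$ to $(r,i)$, along $P_r$ to $(r,j)$,
and then to $(j,r)$. Let $R$ be a light path among them, and choose a
non-frozen slot at each of its ends. Now apply Lemma \ref{lem:move} to
$P_i$, $R$, and $P_j$ in turn.
\end{subproof}

We define $h$ on each color class $C$ separately. The class $C$ meets at
most one of the sets $Q(P_j)$. Hence there is a light $P_j$ with
$C\cap Q(P_j)=\emptyset$. Choose a non-frozen slot $\mu$ at a vertex of $P_j$,
let $g$ be the isomorphism given by Claim \ref{cl:route}, and let $h$
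coincide with $g$ on $C$. Then $h$ permutes each color class, so it is a
bijection. For $u\in C$, the map $\phi\cup\{(u,h(u))\}$ is a restriction of
$g$. After $h(u)$ is added to $Z$, the path $P_j$ is still light and $\mu$ is
still not frozen. Thus the extended map belongs to~$\calF$.
\end{proof}

We now remove the colors. Number the color classes $1,2,\ldots$, and attach
to each vertex of the $j$-th class a pendant path with $j$ new vertices.
Denote the resulting uncolored graphs by $\hat G_0$ and $\hat G_1$.

The graphs $G_0$ and $G_1$ have minimum degree at least 2. They are
therefore recovered by repeatedly deleting vertices of degree 1, and the
lengths of the deleted paths give back the colors. So $\hat G_0$ and
$\hat G_1$ are not isomorphic. On the other hand, each $\phi\in\calF$ and
each bijection $h$ above extends naturally to the pendant paths. Consider
all restrictions of the extended maps $\phi$. Such a restriction with fewer
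than $\ell$ pairs comes from some $\phi$ with $|\phi|<\ell$, so this family
again satisfies Item 2 of Lemma \ref{lem:game}. Thus
$\hat G_0\simeq_\ell\hat G_1$, and
\begin{equation}\label{eq:dim}
\mbox{the dimension of $\hat G_1$ is at least $(m-1)(q-1)$.}
\end{equation}

\subsection{Estimation of the widths}\label{ss:width}

We now complete the proof of Theorem \ref{thm:lower} by choosing $m$ and the
frame. Call a list of vertices of $B$ {\em paired\/} if it is obtained by
writing down some rungs one after another, each as its two ends.

The {\em straight frame\/} is defined by taking a paired list of all vertices
and letting each $P_i$ visit its vertices in the order of the list. An
initial segment of the list is left by at most one edge of each $P_i$ and
by at most one rung, that is, by at most $q+1$ edges.

\paragraph{Pathwidth and treewidth.}
Take $m=4$ and the straight frame. For each vertex $v$ of the list, form a
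bag from $Q_v$ and the blocks $D_e$ of all edges $e$ such that $v$ lies in the
list between the ends of $e$, the ends included. There are at most $q+2$
such edges: one rung, at most two edges of the path containing $v$, and at
most one edge of every other path. These bags form a path decomposition of
$G_1$. To accommodate a pendant path, insert copies of a bag containing its
root, each enlarged by at most two consecutive vertices of the path.

By (\ref{eq:cm}), the pathwidth of $\hat G_1$ is at most $4q+c_4+9$. By
(\ref{eq:dim}), its dimension is at least $3(q-1)$. Taking the largest $q$
with $4q+c_4+9\le k$ gives $\Wtw(k)\ge3k/4-O(1)$.

\paragraph{Linear rank-width.}
Take $m=3$ and, for the moment, any frame. Assign each block $D_e$ to one
end of $e$. Let $S_v$ consist of $Q_v$, the blocks assigned to $v$, and the
pendant paths of all these vertices. The sets $S_v$ partition
$V(\hat G_1)$. For $I\subseteq V(B)$ put $S_I=\bigcup_{v\in I}S_v$.

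Every edge of $\hat G_1$ leaving $S_I$ joins a point of $D_e$ to a quadruple,
for some edge $e$ of $B$ leaving $I$. By E2, the adjacency vector of a
quadruple to $D_e$ is one of $000$, $011$, $101$, $110$. These vectors form
a space of dimension 2 over $\F$. So, if $d$ edges of $B$ leave $I$, then
$\rho(S_I)\le2d$.

Order each $S_v$ so that every vertex of $G_1$ is immediately followed by
its pendant path, in the natural order. In an initial segment of $S_v$, the
only vertices with neighbors outside the segment are vertices of $G_1$ and
at most one vertex of a pendant path. Hence its cut-rank is at most
$c_3+10$. Given a list of vertices of $B$, we {\em expand\/} it by replacing
each $v$ with the ordered set $S_v$. From (\ref{eq:subadd}) we obtain the
following.

\begin{quote}
$(*)$ If every initial segment of a list is left by at most $d$ edges of
$B$, then every initial segment of its expansion has cut-rank at most
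$2d+c_3+10$ in $\hat G_1$.
\end{quote}

For the straight frame, $(*)$ shows that $\hat G_1$ has linear rank-width at
most $2q+c_3+12$. By (\ref{eq:dim}), its dimension is at least $2(q-1)$.
Therefore $\Wlrw(k)\ge k-O(1)$.

\paragraph{Rank-width.}
Take $m=3$ and $q=3p$, and split $[q]$ into three sets $J_1,J_2,J_3$ of size
$p$. The rung between $(i,j)$ and $(j,i)$ involves only two indices, so we
can assign it to some $r\in[3]$ with $i,j\notin J_r$. Let $\Lambda_r$ be a
paired list of the ends of the rungs assigned to $r$. The three lists
partition $V(B)$.

If $i\in J_r$, the vertices of $P_i$ occur only in the two lists other than
$\Lambda_r$. Let $P_i$ visit its vertices in one of them in the forward
order and then those in the other in the backward order. An initial segment
of $\Lambda_r$ misses the paths $P_i$ with $i\in J_r$, and it meets each of the
other $2p$ paths in an initial or a terminal subpath, possibly empty. So it
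is left by at most $2p+1$ edges of~$B$.

For each $r$, take a rooted binary tree that combines the first two
vertices of the expansion of $\Lambda_r$ and then adds the remaining ones
one at a time. Join the three roots to a new node. Each edge of the
resulting tree cuts off a single vertex or an initial segment of one of the
three expansions. By $(*)$, the rank-width of $\hat G_1$ is at most
$4p+c_3+12$. By (\ref{eq:dim}), its dimension is at least $6p-2$. Therefore
$\Wrw(k)\ge3k/2-O(1)$, and Theorem \ref{thm:lower} follows.

\section{Open problems}\label{s:open}

\begin{enumerate}
\item
For treewidth we now have $3k/4-O(1)\le\Wtw(k)\le k$. Is
$\Wtw(k)\le(1-\delta)k$ for some $\delta>0$ and all large $k$? By Remark
\ref{rem:five}, our argument stops at blocks of size 4. A gadget of bounded
size that hides the sign of a permutation of five points from any three
pebbles would be a way to reach the factor $4/5$.

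\item
Is $\Wrw(k)=3k/2+O(1)$?

\item
We have made no attempt to optimize the additive constants in
(\ref{eq:lrw}). The proof gives $k-2319\le\Wlrw(k)\le k+7$. What is the exact
value of $\Wlrw(k)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
{\em Combinatorica\/} 12 (1992), 389--410.

\bibitem{DR}
A.~Dawar and D.~Richerby.
The power of counting logics on restricted classes of finite structures.
In {\em Proc.\ CSL 2007}.

\bibitem{Dou}
B.~L.~Douglas.
The Weisfeiler-Lehman method and graph isomorphism testing.
arXiv:1101.5211.

\bibitem{Fur}
M.~F\"urer.
Weisfeiler-Lehman refinement requires at least a linear number of
iterations. In {\em Proc.\ ICALP 2001}.

\bibitem{GM}
M.~Grohe and J.~Mari\~no.
Definability and descriptive complexity on databases of bounded tree-width.
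In {\em Proc.\ ICDT 1999}.

\bibitem{GN}
M.~Grohe and D.~Neuen.
Canonisation and definability for graphs of bounded rank width.
{\em ACM Trans.\ Comput.\ Logic\/} 24 (2023). arXiv:1901.10330.

\bibitem{Gru}
B.~Gru{\ss}ien.
Capturing polynomial time using modular decomposition.
{\em Log.\ Methods Comput.\ Sci.} 15 (2019).

\bibitem{Hel}
L.~Hella.
Logical hierarchies in PTIME.
{\em Inform.\ and Comput.} 129 (1996), 1--19.

\bibitem{IL}
N.~Immerman and E.~Lander.
Describing graphs: a first-order approach to graph canonization.
In {\em Complexity Theory Retrospective}, Springer, 1990, 59--81.

\bibitem{Kal}
A.~Kalampakas.
Decomposition profiles and Weisfeiler-Leman dimension for graphs of bounded
rank width. arXiv:2610.10800.

\bibitem{KN}
S.~Kiefer and D.~Neuen.
The power of the Weisfeiler-Leman algorithm to decompose graphs.
{\em SIAM J.\ Discrete Math.} 36 (2022). arXiv:1908.05268.

\bibitem{LRS}
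M.~Levet, P.~Rombach, and N.~Sieger.
Canonizing graphs of bounded rank-width in parallel via Weisfeiler--Leman.
arXiv:2306.17777.

\bibitem{NS}
D.~Neuen and P.~Schweitzer.
Benchmark graphs for practical graph isomorphism.
arXiv:1705.03686.

\bibitem{OS}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
{\em J.\ Combin.\ Theory Ser.~B\/} 96 (2006), 514--528.

\bibitem{PVV}
O.~Pikhurko, H.~Veith, and O.~Verbitsky.
The first order definability of graphs: upper bounds for quantifier depth.
{\em Discrete Appl.\ Math.} 154 (2006), 2511--2529.

\bibitem{PV}
O.~Pikhurko and O.~Verbitsky.
Descriptive complexity of finite structures: saving the quantifier rank.
{\em J.\ Symbolic Logic\/} 70 (2005), 419--450.

\bibitem{Sch}
P.~Schweitzer.
Towards an isomorphism dichotomy for hereditary graph classes.
arXiv:1411.1977.

\end{thebibliography}

\end{document}
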